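\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\title{\bf The quenching rate and profile for the hyperbolic MEMS
equation with arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how solutions of $\partial_t^2u=\partial_x^2u-u^{-p}$, $p>1$,
reach the value zero. For a clamped string with arbitrary data, we show that
quenching never occurs at the end points, and that its rate is that of the
associated ODE, with the same constant. Near every quenching point, the
solution is described by a space-like curve of class $C^2$. For the MEMS
exponent $p=2$, this justifies the final profile $|x-x_0|^{4/3}$ predicted by
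formal expansions. The proof relies on a closed system satisfied along
characteristics by three scale invariant quantities, and on a weighted energy
functional at the boundary. We also show that the result fails in dimensions
two and three, where infinitely many self-similar quenching solutions exist.
\end{abstract}

\section{Introduction}

We study the formation of singularities for the following wave equation with a
negative power source:
\begin{equation}\label{gen}
\partial_t^2u=\Delta u-u^{-p},\qquad u>0,\qquad p>1.
\end{equation}
The space dimension is one, except in Theorem \ref{t3} (ii). For $p=2$, $u$ is
the gap between the elastic component and the ground plate of an idealized
micro-electro-mechanical system (MEMS), the voltage being absorbed by scaling
(see \cite{LW}). A solution ceases to exist when it reaches zero. This is
called quenching, or touchdown. The simplest example is the ODE solution
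$\kappa(T-t)^\beta$, where
\begin{equation}\label{const}
\beta=\frac2{p+1},\qquad \kappa=\big(\beta(1-\beta)\big)^{-\frac1{p+1}}.
\end{equation}

\medskip

We consider two problems. The first one is the Cauchy problem on the line, with
data $(u_0,u_1)\in W^{2,\infty}_{loc}\times W^{1,\infty}_{loc}$, $u_0>0$. If
$u^{-p}$ is modified for small $u$ so as to become smooth and Lipschitz,
d'Alembert's formula gives a unique global solution in $W^{2,\infty}_{loc}$.
Hence, \eqref{gen} has a unique solution on a maximal influence domain
$$D_u=\{(x,t)\;|\;0\le t<T(x)\},$$
where $T$ is either identically infinite or $1$-Lipschitz. In the second case,
we call its graph the quenching curve, and the same truncation shows that for
all $x_0\in\R$,
\begin{equation}\label{crit}
\inf\big\{u(x,t)\;|\;0\le t<T(x_0)-|x-x_0|\big\}=0.
\end{equation}
We say that $x_0$ is non-characteristic if, for some $\delta_0\in(0,1)$,
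\begin{equation}\label{nc}
T(x)\ge T(x_0)-\delta_0|x-x_0|\quad\mbox{for $x$ close to $x_0$}.
\end{equation}

The second problem is that of the clamped string:
\begin{equation}\label{dir}
\partial_t^2u=\partial_x^2u-u^{-p}\ \mbox{ for }0<x<L,\qquad u(0,t)=u(L,t)=1.
\end{equation}
We take $(u_0,u_1)\in W^{2,\infty}(0,L)\times W^{1,\infty}(0,L)$, with $u_0>0$,
and $u_0=1$, $u_1=0$ at both ends. This class contains the rest state $(1,0)$.
Using the odd periodic extension of $u-1$, we get a solution on a maximal
interval $[0,T_*)$. If $T_*<\infty$, then the quenching set
$$S=\Big\{x_0\in[0,L]\;\Big|\;\liminf_{(x,t)\to(x_0,T_*)}u(x,t)=0\Big\}$$
is compact and not empty.

\medskip

Sufficient conditions for quenching go back to Chang and Levine \cite{CL}, and
to Smith \cite{S} in higher dimensions. For the parabolic version of
\eqref{dir}, the rate and the profile have long been understood (see Guo
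\cite{G}, Fila and Hulshof \cite{FH}, Filippas and Guo \cite{FG}). The
hyperbolic case has mostly been approached formally. Kavallaris, Lacey,
Nikolopoulos and Tzanetis \cite{KLNT} considered \eqref{dir} with $p=2$. They
ruled out regular similarity solutions, and derived from an asymptotic expansion
a final profile of order $|x-x_0|^{4/3}$. For radial solutions, Gimperlein, He
and Lacey \cite{GHL} formally obtained a sequence of self-similar solutions.
Their expansions and simulations also led them to a conjecture in which
quenching follows the ODE solution. To the best of our knowledge, the rate for
general solutions of \eqref{dir} has remained open, together with the profile
and the possibility of quenching at the end points.

\medskip

Much more is known for the source $|u|^{p-1}u$. Caffarelli and Friedman
\cite{CF1}, \cite{CF2} proved the $C^1$ regularity of the blow-up graph under
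sign or monotonicity conditions. In one dimension, Merle and Zaag \cite{MZ07},
\cite{MZ08} obtained the profile and the $C^1$ regularity near
non-characteristic points for arbitrary data, and Nouaili \cite{N} improved the
regularity to $C^{1,\alpha}$. These last works rely on the Lyapunov functional
of Antonini and Merle \cite{AM}, which is not available here. Indeed, let us
introduce the similarity variables
\begin{equation}\label{sim}
y=\frac{x-x_0}{T(x_0)-t},\quad s=-\log(T(x_0)-t),\quad
u(x,t)=(T(x_0)-t)^{\beta}w_{x_0}(y,s).
\end{equation}
With $\varrho=(1-y^2)^{-\beta}$, the function $w=w_{x_0}$ satisfies
$$\partial_s^2w=\frac1\varrho\partial_y\big(\varrho(1-y^2)\partial_yw\big)
+\beta(1-\beta)w-w^{-p}-(1-2\beta)\partial_sw-2y\,\partial_y\partial_sw.$$
The exponent of $\varrho$ is negative, so the dissipation term of \cite{AM}
diverges and has the wrong sign. Moreover, for $p<3$ the energy is supercritical
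with respect to scaling.

\medskip

Our first result describes the solution near any non-characteristic point.

\begin{thm}[Behavior near the quenching curve]\label{t1}
Let $u$ be a solution of \eqref{gen} on the line, and let $x_0$ be a
non-characteristic point. There are $\omega>0$ and a neighborhood $J$ of $x_0$
such that $T\in C^{2,\omega}(J)$ and $|T'|<1$ on $J$. Uniformly for $x\in J$, as
$d=T(x)-t\to0^+$,
\begin{equation}\label{main}
u(x,t)=\frac{\kappa\,d^{\beta}\,(1+O(d^\omega))}{(1-T'(x)^2)^{\beta/2}},\qquad
\partial_tu(x,t)=-\frac{\beta\kappa\,d^{\beta-1}(1+O(d^\omega))}
{(1-T'(x)^2)^{\beta/2}}.
\end{equation}
In particular, as $s\to\infty$, uniformly for $|y|\le1$,
$$w_{x_0}(y,s)\to\kappa\,(1-T'(x_0)^2)^{-\beta/2}\,(1+T'(x_0)y)^\beta .$$
\end{thm}

Combining it with an estimate at the boundary, we obtain our main result.

\begin{thm}[Quenching rate and profile for the clamped string]\label{t2}
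Let $u$ be any solution of \eqref{dir} with $T_*<\infty$. Then:

i) $S\subset(0,L)$.

ii) As $t\to T_*$, we have $\min_xu(x,t)\sim\kappa(T_*-t)^\beta$, and
$\partial_tu(x_0,t)\sim-\beta\kappa(T_*-t)^{\beta-1}$ for all $x_0\in S$.

iii) For each $x_0\in S$, there is $b\ge0$ such that, locally uniformly in $z$,
$$(T_*-t)^{-\beta}u\big(x_0+z\sqrt{T_*-t},\,t\big)\to\kappa(1+bz^2)^\beta
\quad\mbox{as }t\to T_*.$$
The final profile $u_*(x)=\lim_{t\to T_*}u(x,t)$ exists near $x_0$, and
$$\lim_{x\to x_0}|x-x_0|^{-2\beta}u_*(x)=\kappa b^\beta.$$
\end{thm}

Finally, we show that neither condition \eqref{nc} nor the restriction on the
dimension can be removed.

\begin{thm}[Quenching which is not of ODE type]\label{t3}
i) For all $p>1$ and $j>2$, there is a solution of \eqref{gen} on the line with
a characteristic point $x_0$ such that $u=c\,(T(x_0)-t)^j$, $c>0$, along one
side of the backward light cone with vertex $(x_0,T(x_0))$.

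ii) Let $N=3$ and $p>1$, or $N=2$ and $1<p\ne3$. Equation \eqref{gen} has a
sequence of radial self-similar solutions $U_n$, smooth and positive on
$(\R^N\times(-\infty,0])\setminus\{(0,0)\}$, such that
$$U_n(0,t)=a_n|t|^\beta,\qquad U_n(x,0)=c_n|x|^\beta,$$
where $a_n\to0$ and $c_n$ has a positive limit.
\end{thm}

\noindent{\bf Remark 1.1.}
No symmetry, monotonicity or closeness to the ODE solution is assumed in
Theorems \ref{t1} and \ref{t2}. For $p=2$, we have $\kappa=(9/2)^{1/3}$ and
$2\beta=4/3$, which is the exponent of \cite{KLNT}. The number $2b$ is the second
derivative of the quenching curve at $x_0$. It vanishes, for instance, when the
solution does not depend on $x$ near $(x_0,T_*)$. In that case too, \eqref{main}
gives the profile.

\medskip

\noindent{\bf Remark 1.2.}
Theorem \ref{t3} (ii) gives a rigorous construction of a sequence of the kind
predicted in \cite{GHL}. It says nothing about generic data in higher
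dimensions. We do not classify characteristic points either.

\medskip

Section 2 contains the proof of Theorem \ref{t1}. In Section 3, we exclude
quenching at the end points and derive Theorem \ref{t2}. The examples of Theorem
\ref{t3} are constructed in Section 4. The positive constants $c$, $C$ and
$\omega$ may depend on the solution and change from one line to another, with
$\omega<1$. We also put
$$\theta=\frac{p-1}2,\qquad\mbox{so that}\qquad \frac1\beta=1+\theta,\quad
\beta\theta=1-\beta,\quad p\beta=2-\beta.$$

\section{Proof of Theorem \ref{t1}}

We proceed in four subsections:
\begin{itemize}
\item First, we find the size of $u$ in the backward light cone. This shows that
$u$ decreases along both characteristics near the vertex, which is the situation
considered in \cite{CF2}.
\item Then, we introduce three scale invariant quantities and prove that they
converge.
\item In the third one, we derive \eqref{main}.
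\item In the last one, we control the curvature of the quenching curve.
\end{itemize}
We use the coordinates $\xi=(t+x)/2$ and $\eta=(t-x)/2$, and we set
$$A=-\partial_\xi u=-(\partial_tu+\partial_xu),\qquad
B=-\partial_\eta u=-(\partial_tu-\partial_xu).$$
Equation \eqref{gen} becomes
\begin{equation}\label{AB}
\partial_\eta A=\partial_\xi B=u^{-p}.
\end{equation}
A line on which only $\xi$ varies is called a $\xi$-ray, and similarly for
$\eta$. Let $x_0$ satisfy \eqref{nc}, and write $T_0=T(x_0)$ and $\tau=T_0-t$.

\subsection{The rate in the backward light cone}

\begin{lem}\label{l1}
For $\tau>0$ small enough and $|x-x_0|\le\tau$, we have
$$c\tau^\beta\le u\le C\tau^\beta,\qquad
c\tau^{\beta-1}\le A,\,B\le C\tau^{\beta-1}.$$
\end{lem}

\begin{proof}
Fix $\delta_1\in(\delta_0,1)$. If $t_0$ is close to $T_0$, the cone
$\mathcal C=\{t_0\le t<T_0,\ \delta_1|x-x_0|\le\tau\}$ is contained in $D_u$.
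Backward rays issued from $\mathcal C$ stay in $\mathcal C$ down to its compact
base. By \eqref{AB}, there is $M>0$ such that $A,B\ge-M$ in $\mathcal C$.

Let $z=(\xi,\eta)\in\mathcal C$ satisfy $|x-x_0|\le\tau$, and put
$h=(1-\delta_1)\tau/3$. The square $[\xi,\xi+h]\times[\eta,\eta+h]$ lies in
$\mathcal C$, and $u\le m:=u(z)+2Mh$ on it. By \eqref{AB}, we have
$A\ge-M+hm^{-p}$ on the side $[\xi,\xi+h]\times\{\eta+h\}$. Integrating along
this side, we get
$$0<u(\xi+h,\eta+h)\le m+Mh-h^2m^{-p}.$$
Thus $h^2\le2m^{p+1}$, which gives $m\ge c\tau^\beta$. Since $h=o(\tau^\beta)$,
the lower bound on $u$ follows.

Now $u^{-p}\le C\tau^{\beta-2}$ in the light cone, so that
$|A|+|B|\le C\tau^{\beta-1}$ there, by \eqref{AB}. Therefore, the restriction of
$u$ to the light cone has a limit at the vertex, from which it differs by
$O(\tau^\beta)$. This limit is zero by \eqref{crit}. Hence $u\le C\tau^\beta$,
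and a second use of \eqref{AB} gives $A,B\ge c\tau^{\beta-1}-C$.
\end{proof}

By Lemma \ref{l1}, $A$ and $B$ are positive on some closed horizontal section of
the light cone. By continuity, they are positive on a slightly longer concentric
closed segment $I\subset D_u$. Let $\Omega$ be the intersection of $D_u$ with the
triangle of determinacy above $I$. This triangle contains $(x_0,T_0)$ in its
interior. Backward rays issued from $\Omega$ stay in $\Omega$ until they reach
$I$. Consequently,
\begin{equation}\label{pos}
A\ge c\quad\mbox{and}\quad B\ge c\quad\mbox{in }\Omega.
\end{equation}

\subsection{Three scale invariant quantities}

In $\Omega$, we define
$$\Pi=\theta AB\,u^{p-1},\qquad K_1=\frac{u\,\partial_\xi A}{\theta A^2},\qquad
K_2=\frac{u\,\partial_\eta B}{\theta B^2}.$$
All three are equal to $1$ for the ODE solution and its Lorentz transforms. By
\eqref{pos}, we may take $\ell=-\log u$ as a parameter along the rays. The
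corresponding derivatives are
$$\D_1=\frac uA\,\partial_\xi,\qquad \D_2=\frac uB\,\partial_\eta .$$
The key point is that the following system is closed (see Appendix A, where its
meaning for $W^{2,\infty}_{loc}$ solutions is also explained):
\begin{equation}\label{sys}
\begin{aligned}
\D_1\Pi&=\theta\big(1-(2-K_1)\Pi\big),&\qquad
\D_2K_1&=\frac{p-(p-1+\Pi)K_1}{\Pi},\\
\D_2\Pi&=\theta\big(1-(2-K_2)\Pi\big),&
\D_1K_2&=\frac{p-(p-1+\Pi)K_2}{\Pi}.
\end{aligned}
\end{equation}

\begin{pro}\label{p1}
In $\Omega$, we have $|\Pi-1|+|K_1-1|+|K_2-1|\le Cu^\omega$.
\end{pro}

\begin{proof}
We use several times the following fact. If $f'=-a(f-g)$ on $[\ell_1,\ell]$, with
$a\ge a_0>0$, then $f(\ell)$ is an average of $f(\ell_1)$ and of values of $g$,
in which $f(\ell_1)$ has weight at most $e^{-a_0(\ell-\ell_1)}$.

\smallskip

{\it Step 1: Bounds.} The functions $\ell$, $\Pi$, $1/\Pi$, $K_1$ and $K_2$ are
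bounded on $I$. The equations for $K_i$ have the above form, with
$$a=1+\frac{p-1}\Pi\ge1,\qquad g=\frac p{p-1+\Pi}\in\Big(0,\frac p{p-1}\Big).$$
Thus $K_1$ and $K_2$ are bounded in $\Omega$. It follows that
$|\D_1\Pi-\theta|\le C\Pi$, so $\Pi$ and $1/\Pi$ are bounded on each set
$\Omega\cap\{\ell\le\ell_1\}$.

Let $\underline\Pi$ and $\overline\Pi$ be the limits, as $\ell_1\to\infty$, of the
infimum and the supremum of $\Pi$ on $\Omega\cap\{\ell\ge\ell_1\}$. Define
$\underline K$ and $\overline K$ in the same way from $K_1$. Since $g>0$, we have
$\underline K\ge0$. Hence $\D_1\Pi\ge\theta(1-(2+o(1))\Pi)$ as $\ell\to\infty$,
and $\underline\Pi\ge1/2$. Going back to the equation for $K_1$, we obtain
\begin{equation}\label{Kup}
\overline K\le\frac p{p-1+\underline\Pi}\le\frac{2p}{2p-1}<2 .
\end{equation}
For large $\ell$, the equation for $\Pi$ is then also of the above form, with
$a=\theta(2-K_1)$ and $g=1/(2-K_1)$. Therefore,
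\begin{equation}\label{Kdown}
\frac1{2-\underline K}\le\underline\Pi\le\overline\Pi\le\frac1{2-\overline K}
<\infty,\qquad \underline K\ge\frac p{p-1+\overline\Pi}.
\end{equation}

\smallskip

{\it Step 2: Convergence.} For $q\ge1/2$, put
$$F(q)=\Big(2-\frac p{p-1+q}\Big)^{-1}=\frac{p-1+q}{p-2+2q}.$$
By \eqref{Kup} and \eqref{Kdown}, $\overline\Pi\le F(\underline\Pi)$ and
$\underline\Pi\ge F(\overline\Pi)$. The function $\Psi(q)=(q-1)/(q+\theta)$ is
increasing on $(0,\infty)$ and satisfies $\Psi\circ F=-\Psi/p$. Thus
$$\Psi(\overline\Pi)\le-\frac1p\Psi(\underline\Pi)\le
\frac1{p^2}\Psi(\overline\Pi).$$
Since $p>1$, this forces $\Psi(\overline\Pi)\le0\le\Psi(\underline\Pi)$, whence
$\underline\Pi=\overline\Pi=1$. Consequently, $\Pi$, $K_1$ and $K_2$ tend to $1$
as $\ell\to\infty$, uniformly in $\Omega$.

\smallskip

{\it Step 3: Speed of convergence.} With $\hat\Pi=\Pi-1$ and $\hat K=K_1-1$,
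system \eqref{sys} gives
$$\D_1\hat\Pi=-\theta(2-K_1)\hat\Pi+\theta\hat K,\qquad
\D_2\hat K=-\frac{p-1+\Pi}\Pi\,\hat K-\frac{\hat\Pi}\Pi .$$
Choose $\omega<\min(\theta,1)$ so small that $\theta<(\theta-\omega)(p-\omega)$.
Let $m_1$ and $m_2$ be the suprema of $e^{\omega\ell}|\hat\Pi|$ and
$e^{\omega\ell}|\hat K|$ on $\Omega\cap\{\ell_1\le\ell\le\ell_2\}$. Integrating
along the rays from the level $\ell_1$, we find
$$m_1\le C(\ell_1)+\frac{\theta+o(1)}{\theta-\omega}\,m_2,\qquad
m_2\le C(\ell_1)+\frac{1+o(1)}{p-\omega}\,m_1,$$
where $o(1)$ refers to $\ell_1\to\infty$. Fixing $\ell_1$ large, we get bounds on
$m_1$ and $m_2$ which do not depend on $\ell_2$. The argument for $K_2$ is
symmetric.
\end{proof}

\subsection{The profile}

Let $V=(u/\kappa)^{1/\beta}$ and $R=\log(A/B)$. Writing derivatives as
subscripts and using \eqref{const}, we have
\begin{equation}\label{V}
V_\xi=-\frac{VA}{\beta u},\qquad V_\eta=-\frac{VB}{\beta u},\qquad
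V_\xi V_\eta=\Pi,\qquad \frac{V_\xi}{V_\eta}=e^R.
\end{equation}
In particular,
\begin{equation}\label{conv}
\partial_\xi=\frac{\beta|V_\xi|}V\,\D_1,\qquad
\partial_\eta=\frac{\beta|V_\eta|}V\,\D_2 .
\end{equation}
From \eqref{basic} below,
\begin{equation}\label{R}
\begin{aligned}
\D_1R&=\theta(K_1-1/\Pi),&\qquad \D_2R&=-\theta(K_2-1/\Pi),\\
\D_1\log|V_\xi|&=\theta(K_1-1),& \D_2\log|V_\xi|&=\theta(1/\Pi-1),
\end{aligned}
\end{equation}
and symmetric formulas hold for $V_\eta$. By Proposition \ref{p1}, all the
right-hand sides are $O(e^{-\omega\ell})$. Integrating in $\ell$, we see that $R$
is bounded in $\Omega$. By \eqref{V}, \eqref{conv} and \eqref{R}, it follows that
\begin{equation}\label{Vb}
c\le-V_\xi,\,-V_\eta\le C,\qquad |\nabla_{x,t}^2V|\le CV^{\omega-1}
\qquad\mbox{in }\Omega.
\end{equation}

Let $x$ be close to $x_0$. Since $u$ decreases along both families of rays in
$\Omega$, \eqref{crit} shows that $V(x,t)\to0$ as $t\to T(x)$. By \eqref{Vb}, $V$
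is comparable to $d=T(x)-t$. Moreover, $\nabla_{x,t}V$ extends to the quenching
curve as a $C^{0,\omega}$ function.

For $\varepsilon$ small, the level set $\{V=\varepsilon\}$ is a graph
$t=T_\varepsilon(x)$ near $x_0$, and
\begin{equation}\label{slope}
T_\varepsilon'=-\frac{V_x}{V_t}=-\tanh\frac R2 .
\end{equation}
Both $T_\varepsilon$ and $T_\varepsilon'$ converge uniformly as
$\varepsilon\to0$. So $T$ is of class $C^1$ near $x_0$, with $|T'|\le\delta<1$. On
the curve, $V_t^2-V_x^2=V_\xi V_\eta=1$, whence $V_t=-(1-T'^2)^{-1/2}$. Therefore,
$$V_t=-\frac{1+O(d^\omega)}{\sqrt{1-T'(x)^2}},\qquad
V=\frac{d\,(1+O(d^\omega))}{\sqrt{1-T'(x)^2}}.$$
As $u=\kappa V^\beta$, this proves \eqref{main}. The limit of $w_{x_0}$ follows
from \eqref{sim}.

\subsection{Curvature of the quenching curve}

We now introduce
$$X=\frac{K_1-1/\Pi}V,\qquad Y=\frac{K_2-1/\Pi}V .$$
By \eqref{conv} and \eqref{R},
\begin{equation}\label{RXY}
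R_\xi=(1-\beta)|V_\xi|X,\qquad R_\eta=-(1-\beta)|V_\eta|Y.
\end{equation}
We check in Appendix A that
\begin{equation}\label{XY}
\D_2X=\frac\theta\Pi(Y-X)+\theta\Big(1-\frac1\Pi\Big)X,\qquad
\D_1Y=\frac\theta\Pi(X-Y)+\theta\Big(1-\frac1\Pi\Big)Y.
\end{equation}

\begin{lem}\label{l2}
There is a H\"older continuous function $\gamma$ near $x_0$ such that
$X(x,t)=\gamma(x)+O(d^\omega)$ and $Y(x,t)=\gamma(x)+O(d^\omega)$.
\end{lem}

\begin{proof}
{\it Step 1: A maximum principle.} Suppose that $f$ and $g$ are bounded on each
set $\Omega\cap\{\ell\le\ell_1\}$, and that
$$\D_2f\le\frac\theta\Pi(g-f),\qquad \D_1g\le\frac\theta\Pi(f-g).$$
Let $m_0$ and $m$ be the suprema of $\max(f,g)$ on $I$ and on
$\Omega\cap\{\ell\le\ell_1\}$, with $\ell_1$ large. Integration along the rays
gives $m\le\varepsilon m_0+(1-\varepsilon)m$ for some
$\varepsilon=\varepsilon(\ell_1)>0$. Thus $f,g\le m_0$ in $\Omega$. The same holds
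above any other horizontal segment of $\Omega$.

We have $1-1/\Pi=O(V^\omega)$ and $\D_iV^\omega=-(\omega/\beta)V^\omega$. For
$C_1$ large, we may therefore take $f=|X|e^{C_1V^\omega}$ and
$g=|Y|e^{C_1V^\omega}$. Hence $X$ and $Y$ are bounded, and
\begin{equation}\label{XY2}
\D_2X=\frac\theta\Pi(Y-X)+O(V^\omega),\qquad
\D_1Y=\frac\theta\Pi(X-Y)+O(V^\omega).
\end{equation}

\smallskip

{\it Step 2: Decay of the oscillation.} We use a minorization argument of
Doeblin type. Take a point of the quenching curve close to $(x_0,T_0)$ as the
origin. All the constants below are uniform with respect to this point. Fix
$\lambda>1$ with $\lambda\delta<1$. For $h$ small, let
$I_h=\{t=-h,\ |x|\le\lambda h\}$, and let $\Omega_h$ be the part of $D_u$ in the
triangle of determinacy above $I_h$. The sets $\Omega_h$ increase with $h$, and
$\Omega_h$ contains the points of $D_u$ at distance less than $ch$ from the
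origin. We have $V\ge ch$ on $I_h$ and $V\le Ch$ in $\Omega_h$.

Let $[m_h,M_h]$ be the smallest interval which contains the values of $X$ and
$Y$ on $\Omega_h$. Write $m=m_{8\lambda h}$ and $M=M_{8\lambda h}$. Let $P$ be the
set of points in the causal past of $I_h$ such that $\xi,\eta\ge-4\lambda h$.
Then $P\subset\Omega_{8\lambda h}$, and $V$ is comparable to $h$ on $P$. By
\eqref{conv} and \eqref{XY2}, we have on $P$
$$\partial_\eta X=a_1(Y-X)+O(h^{\omega-1}),\qquad
\partial_\xi Y=a_2(X-Y)+O(h^{\omega-1}),$$
with $c/h\le a_1,a_2\le C/h$. Let $Q=[-4\lambda h,-3\lambda h]$, and let $\bar X$
be the average of $X$ over $Q\times Q$. Recall that $X-m$ and $Y-m$ are
nonnegative on $P$. If $(\xi,\eta)\in P$ and $\xi,\eta\ge-2\lambda h$,
integrating successively the two equations yields
\begin{equation}\label{doe}
X(\xi,\eta)-m\ge\frac ch\int_Q(Y(\xi,\eta')-m)\,d\eta'-Ch^\omega
\ge c(\bar X-m)-Ch^\omega.
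\end{equation}
On $I_h$, we have $\xi,\eta>-\lambda h$. We integrate the equation for $Y$ once
more, and use \eqref{doe} on the part $-2\lambda h\le\xi'\le-\lambda h$ of the
ray. This shows that $Y-m\ge c(\bar X-m)-Ch^\omega$ on $I_h$.

Arguing in the same way with $M-X$ and $M-Y$, we see that the values of $X$ and
$Y$ on $I_h$ lie between $m+c(\bar X-m)-Ch^\omega$ and
$M-c(M-\bar X)+Ch^\omega$. By Step 1, applied to $\pm X+C_1V^\omega$ and
$\pm Y+C_1V^\omega$, this remains true in $\Omega_h$ with a larger $C$. Thus
$$M_h-m_h\le(1-c)(M_{8\lambda h}-m_{8\lambda h})+Ch^\omega.$$
By iteration, $M_h-m_h\le Ch^\omega$ with a smaller $\omega$, and the lemma
follows.
\end{proof}

By \eqref{RXY}, for almost every $x$, the derivative of $R(x,T_\varepsilon(x))$ is
$$\frac{1-\beta}2\Big((1+T_\varepsilon')|V_\xi|X+(1-T_\varepsilon')|V_\eta|Y\Big).$$
By Lemma \ref{l2}, this converges uniformly to a H\"older continuous function as
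$\varepsilon\to0$. In view of \eqref{slope}, $T$ is of class $C^{2,\omega}$ near
$x_0$. Theorem \ref{t1} is proved.\qed

\section{Proof of Theorem \ref{t2}}

There are two parts:
\begin{itemize}
\item In Subsection 3.1, we use a weighted energy functional to exclude
quenching at the end points.
\item In Subsection 3.2, we apply Theorem \ref{t1} in the interior.
\end{itemize}

\subsection{A weighted energy estimate at the boundary}

At $x=0$, we have $A+B=0$. A large incoming $A$ is thus reflected into a very
negative $B$, and the proof of Lemma \ref{l1} breaks down. Instead, we add to a
weighted energy a virial term whose relative coefficient decays in time. Such
corrections were used for perturbed blow-up problems by Hamza and Zaag \cite{HZ}
and by Hamza \cite{H}. Here, the virial term serves to dominate the negative
potential energy.

\begin{pro}\label{p2}
There is $\tau_1>0$ such that $u\ge1/2$ on $[0,2\tau_1]\times[T_*-\tau_1,T_*)$.
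\end{pro}

\begin{proof}
Put $\varepsilon=(1-\beta)/48$. Choose $\tau_0=T_*-t_0$ so small that
$\tau_0^\beta\le1/16$ and $\tau_0/\varepsilon+\tau_0<L$. In the region
$\{t_0\le t<T_*,\ 0\le x\le L-(t-t_0)\}$, backward $\eta$-rays reach the line
$t=t_0$ without reflection. By \eqref{AB}, $\partial_\xi u=-A\le C$ there.
Backward $\xi$-rays end on $t=t_0$ or on $x=0$, so $0<u\le C$ in this region.

Fix $T'\in(T_*-\tau_0/2,T_*)$, write $\tau=T'-t$, and define
$$\phi=\Big(1-\frac{\varepsilon^2x^2}{\tau^2}\Big)_+,\qquad
\varphi=\tau^{1-\beta}\phi^3,\qquad
\rho=\phi^2\big((1-\beta)\phi+6(1-\phi)\big).$$
Since $\rho\ge(1-\beta)\phi^2$, we have
\begin{equation}\label{wt}
\varphi_t=-\tau^{-\beta}\rho,\qquad |\varphi_x|\le\frac18\tau^{-\beta}\rho,\qquad
|\rho_t|+|\rho_x|\le\frac{C\sqrt\rho}\tau .
\end{equation}
For $t_0\le t<T'$, consider the functional
$$H(t)=\int_0^L\Big(\frac{u_t^2+u_x^2}2-\frac{u^{1-p}}{p-1}\Big)\varphi\,dx
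-\int_0^L(u-1)u_t\,\rho\,dx.$$
Since $u-1$ and $u_t$ vanish at $x=0$, integration by parts gives
\begin{align*}
H'(t)={}&-\tau^{-\beta}\int\frac{u_t^2+u_x^2}2\,\rho-\int u_tu_x\varphi_x
-\int(u_t^2-u_x^2)\rho\\
&-\int(u-1)(u_t\rho_t-u_x\rho_x)
+\int\Big(\frac{\tau^{-\beta}u^{1-p}}{p-1}-(1-u)u^{-p}\Big)\rho .
\end{align*}
Let $\mathcal E=\tau^{-\beta}\int(u_t^2+u_x^2)\rho$. The second and third terms
are each at most $\mathcal E/16$. The support of $\rho$ has length
$\tau/\varepsilon$, so \eqref{wt} and Young's inequality bound the fourth term by
$\mathcal E/8+C\tau^{\beta-1}$.

The last bracket is at most $C\tau^{\beta-2}$. This is clear when $u\ge1/2$. When
$u\le1/2$, it can be positive only if $u\ge\theta\tau^\beta$, and then
$\tau^{-\beta}u^{1-p}\le C\tau^{-p\beta}=C\tau^{\beta-2}$. Altogether,
$$H'(t)\le-\frac14\mathcal E(t)+C\tau^{\beta-1}.$$
The solution is regular at time $T'$, so $H(t)\to0$ as $t\to T'$. Moreover,
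$H(t_0)$ and $C$ are bounded independently of $T'$. Integrating in time and
letting $T'\to T_*$, we obtain, now with $\tau=T_*-t$,
$$\int_{t_0}^{T_*}\tau^{-\beta}\int_0^{3\tau}(u_t^2+u_x^2)\,dx\,dt<\infty.$$

Hence, there are arbitrarily small values $\tau_1=T_*-t_1$ such that
$$\int_0^{3\tau_1}(u_t^2+u_x^2)(x,t_1)\,dx\le\tau_1^{\beta-1}.$$
For $t_2<T_*$, let $\Gamma=\{t_1\le t\le t_2,\ 0\le x\le3\tau_1-(t-t_1)\}$.
D'Alembert's formula for the odd extension of $u-1$, together with the
Cauchy--Schwarz inequality, gives
$$\sup_\Gamma|u-1|\le C\tau_1^{\beta/2}+\tau_1^2\sup_\Gamma u^{-p}.$$
For $\tau_1$ small, a continuity argument in $t_2$ shows that $u\ge1/2$ on
$\Gamma$ for all $t_2<T_*$.
\end{proof}

\subsection{Conclusion}

Proposition \ref{p2} and the symmetry $x\mapsto L-x$ give (i).

Let $x_0\in S$. Take $r>0$ with $[x_0-2r,x_0+2r]\subset(0,L)$, and $t_0\ge0$ with
$0<T_*-t_0<r$. Extend the data at time $t_0$ from this interval to the whole
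line. The solution of the resulting Cauchy problem coincides with $u$ for
$|x-x_0|\le r$ and $t_0\le t<T_*$. Its quenching curve satisfies $T(x)\ge T_*$ for
$|x-x_0|\le r$, and $T(x_0)=T_*$ because $x_0\in S$. So Theorem \ref{t1} applies,
with $T'(x_0)=0$ and $b:=T''(x_0)/2\ge0$. As $(x,t)\to(x_0,T_*)$, we get
\begin{equation}\label{loc}
u(x,t)=\kappa(T(x)-t)^\beta(1+o(1)),\qquad
T(x)=T_*+(b+o(1))(x-x_0)^2.
\end{equation}
Since $u$ extends continuously by zero to the quenching curve, $u_*$ exists near
$x_0$. Then \eqref{loc} gives (iii), and \eqref{main} gives the behavior of
$\partial_tu(x_0,t)$.

Finally, let $u(\cdot,t)$ attain its minimum at $x(t)$. By \eqref{loc},
$u(x(t),t)\le(\kappa+o(1))(T_*-t)^\beta$. In particular, every limit point of
$x(t)$ as $t\to T_*$ belongs to $S$. Using \eqref{loc} at that point, together
with $T(x)\ge T_*$, we get the opposite inequality. This proves (ii).\qed

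\section{Proof of Theorem \ref{t3}}

\subsection{A characteristic point}

Let $\nu=1/(j(p+1)-1)$ and $\mu=j\nu$, so that $(p+1)\mu=1+\nu$. Consider the
system
\begin{equation}\label{Phi}
\Phi(z)=z^j+\int_1^\infty W(zq)\,q^{-j-1}dq,\qquad
W(z)=\int_z^\infty\Phi^{-p}.
\end{equation}
For $Z$ large, it has a solution on $[Z,\infty)$ with $1\le\Phi/z^j\le2$, by
contraction. This solution satisfies $z\Phi'=j\Phi-W$ and $W'=-\Phi^{-p}$, whence
\begin{equation}\label{Phi2}
z\Phi''-(j-1)\Phi'=\Phi^{-p}.
\end{equation}
Since $\Phi\ge z^j$, it extends to $(0,\infty)$. As $W$ is positive and
decreasing, \eqref{Phi} shows that $\Phi$ is bounded below by a positive
constant, so $W'$ is bounded. Differentiating \eqref{Phi}, we get
$\Phi'=jz^{j-1}+O(1)$. Then $W''=p\Phi^{-p-1}\Phi'$ is bounded, and since $j>2$, a
second differentiation gives $\Phi''=j(j-1)z^{j-2}+O(1)$.

For $\xi\le0$ and $\eta<0$, we set
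$$u=c_0|\eta|^\mu\,\Phi\big(|\xi|/|\eta|^\nu\big),\qquad c_0=\nu^{-1/(p+1)}.$$
By \eqref{Phi2}, $\partial_\xi\partial_\eta u=-u^{-p}$. Furthermore,
$u\ge c_0|\xi|^j$ and
$$B=c_0\nu|\eta|^{\mu-1}W\big(|\xi|/|\eta|^\nu\big)=\int_{-\infty}^\xi u^{-p}\,d\xi',
\qquad \partial_\eta B=\int_{-\infty}^\xi pu^{-p-1}B\,d\xi'.$$
These formulas, together with the bounds on $\Phi'$ and $\Phi''$, show that $u$ is
positive and locally of class $W^{2,\infty}$ on
$\{\xi\le0,\ \eta\le0\}\setminus\{0\}$, with $u(\xi,0)=c_0|\xi|^j$.

Now extend the Cauchy data of $u$ on $\{t=-1,\ |x|\le1\}$ to the whole line. The
corresponding solution coincides with $u$ in the triangle with vertex at the
origin, so the origin lies on its quenching curve. Since $j>\beta$, Lemma
\ref{l1} shows that this point is characteristic. A translation in time gives
(i).\qed

\subsection{Self-similar solutions in dimensions two and three}

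We adapt the matching argument used for supercritical power sources by Bizo\'n,
Maison and Wasserman \cite{BMW} (see also Dai and Duyckaerts \cite{DD}). Put
$$\alpha=\beta(\beta+N-2),\qquad \sigma=N-2+2\beta,\qquad c_*=\alpha^{-1/(p+1)}.$$
With $y=|x|/|t|$, we look for
$U=|t|^\beta\phi(y)=c_*|x|^\beta\psi(y)$. Denoting $y\,d/dy$ by a dot, equation
\eqref{gen} becomes
\begin{equation}\label{psi}
(1-y^2)\ddot\psi+(\sigma-y^2)\dot\psi+\alpha(\psi-\psi^{-p})=0 .
\end{equation}
The function $G(\psi)=\int_1^\psi(q-q^{-p})\,dq$ is positive except at $1$, and
tends to infinity at $0$ and $\infty$. We have
\begin{equation}\label{E}
\dot E=-\sigma\dot\psi^2,\qquad\mbox{where}\quad
E=\tfrac12(1-y^2)\dot\psi^2+\alpha G(\psi).
\end{equation}

{\it Step 1: Solutions regular at $y=0$.} For $\varepsilon>0$, let $\psi^\varepsilon$
correspond to the smooth even profile $\phi$ with $\phi(0)=\varepsilon^\beta$. By
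\eqref{E}, it exists on $(0,1)$. The function
$f(z)=\varepsilon^{-\beta}\phi(\varepsilon z)$ satisfies $f(0)=1$, $f'(0)=0$ and
$$(1-\varepsilon^2z^2)f''+\Big(\frac{N-1}z-2(1-\beta)\varepsilon^2z\Big)f'
+\beta(1-\beta)\varepsilon^2f=f^{-p}.$$
It depends continuously on $\varepsilon\ge0$. Thus
$\psi^\varepsilon(\varepsilon z)$ converges in $C^1_{loc}(0,\infty)$, as
$\varepsilon\to0$, to a non-constant solution $\psi^0$ of
$\ddot\psi+\sigma\dot\psi+\alpha(\psi-\psi^{-p})=0$.

This is a damped oscillator in the variable $\log z$, so
$(\psi^0,\dot\psi^0)\to(1,0)$ as $z\to\infty$. The equilibrium is a focus, because
$\sigma^2<8(\beta+N-2)=4\alpha(p+1)$ for $N=2,3$. Hence $\psi^0-1$ has infinitely
many simple zeros.

Let $P(\varepsilon)=(\psi^\varepsilon-1,\dot\psi^\varepsilon)(1/2)$, which never
vanishes. By \eqref{E}, $E(1/2)\le E(\varepsilon Z)$ for $\varepsilon Z\le1/2$.
Letting $\varepsilon\to0$ and then $Z\to\infty$, we get $P(\varepsilon)\to0$.

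Next, consider the continuous polar angle of
$(\psi^\varepsilon-1,\dot\psi^\varepsilon)(y)$ which tends to $-\arctan\beta$ as
$y\to0$. It crosses $\pi/2+\pi\mathbb Z$ exactly at the zeros of
$\psi^\varepsilon-1$, and always downwards. Its value $\vartheta(\varepsilon)$ at
$y=1/2$ is continuous in $\varepsilon$, and tends to $-\infty$ as
$\varepsilon\to0$.

\smallskip

{\it Step 2: Solutions regular at $y=1$.} Equation \eqref{psi} has a
Briot--Bouquet singularity at $y=1$. In the recursion for the Taylor
coefficients, the coefficient of order $n+1$ is multiplied by
$(n+1)(\sigma-1-2n)$. Under our assumptions, $\sigma-1=N-3+2\beta$ is not a
nonnegative even integer, so these factors do not vanish. By the classical method
of majorants, there is a family of solutions $\psi_b$, analytic in $(y,b)$ near
$(1,1)$, with $\psi_b(1)=b$ and $\psi_1\equiv1$.

For $b$ close to $1$, $\psi_b$ extends down to $y=1/2$. The curve
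$Q(b)=(\psi_b-1,\dot\psi_b)(1/2)$ satisfies $Q(1)=0$. Moreover $Q'(1)\ne0$, because
$\partial_b\psi_b|_{b=1}$ is a nonzero solution of the linearized equation. So the
branch $b>1$ of this curve has a polar equation of the form
$\vartheta=\vartheta_Q(r)$, with $\vartheta_Q$ continuous on some interval
$[0,r_0]$.

\smallskip

{\it Step 3: Matching and extension.} The function
$\vartheta(\varepsilon)-\vartheta_Q(|P(\varepsilon)|)$ is continuous for small
$\varepsilon>0$ and tends to $-\infty$. It therefore belongs to $2\pi\mathbb Z$
along a sequence $\varepsilon_n\to0$. Then $P(\varepsilon_n)=Q(b_n)$ with
$b_n\to1$, and $\psi^{\varepsilon_n}=\psi_{b_n}$ is regular across $y=1$.

In the variable $\zeta=1/y$, equation \eqref{psi} reads
$$(\zeta^2-1)\psi''+(1-\sigma)\zeta\psi'+\alpha(\psi-\psi^{-p})=0,$$
which has no singularity for $|\zeta|<1$. By continuous dependence on $b$, for $n$
large the solution extends smoothly up to $\zeta=0$, and it converges to $1$ there
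as $n\to\infty$. This gives (ii), with $a_n=\varepsilon_n^\beta$ and
$c_n\to c_*$.\qed

\appendix
\section{The identities along characteristics}

We prove \eqref{sys} and \eqref{XY}. Let $\eta_I(\xi)$ be the value of $\eta$ on the
base $I$ of $\Omega$. Integrating \eqref{AB} from $I$ and differentiating, we get
$$\partial_\xi A(\xi,\eta)=a(\xi)+\int_{\eta_I(\xi)}^\eta pu^{-p-1}A\,d\eta',
\qquad a\in L^\infty,$$
for all $\xi$ outside a null set which does not depend on $\eta$. We fix a
bounded Borel representative of $a$, and define $\partial_\xi A$ everywhere by this
formula. We do the same for $\partial_\eta B$. Each function differentiated below
is then locally Lipschitz along the ray in question, and each identity holds
almost everywhere on every such ray.

From \eqref{AB} and the definitions of $\Pi$, $K_1$ and $K_2$,
\begin{equation}\label{basic}
\begin{gathered}
\D_i\log u=-1,\qquad \D_1\log A=\theta K_1,\qquad \D_2\log B=\theta K_2,\\
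\D_2\log A=\D_1\log B=\frac\theta\Pi,\qquad
\D_2(\partial_\xi A)=\frac p\Pi\,\frac{\theta A^2}u .
\end{gathered}
\end{equation}
Therefore,
$$\D_1\log\Pi=\theta K_1+\frac\theta\Pi-2\theta,\qquad
\D_2K_1=-K_1+\frac p\Pi-\frac{2\theta}\Pi K_1.$$
This is the first line of \eqref{sys}. The second one follows by exchanging $\xi$
and $\eta$.

Now put $k_i=K_i-1/\Pi$. Using \eqref{sys} and $p-1=2\theta$, we find
$$\D_2k_1=-K_1+\frac{p-2\theta K_1}\Pi+\frac{\theta(1-(2-K_2)\Pi)}{\Pi^2}
=-k_1-\frac{2\theta}\Pi k_1+\frac\theta\Pi k_2 .$$
Since $\D_2\log V=-(1+\theta)$, we obtain
$$\D_2X=\Big(\theta-\frac{2\theta}\Pi\Big)X+\frac\theta\Pi Y.$$
This is the first equation of \eqref{XY}, and the other one is symmetric.

\end{document}
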